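# The double ∞-category of enriched ∞-categories: uniqueness, monoidal structures and a universal property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haugseng proved that ∞-categories enriched in a cocomplete monoidal ∞-category $V$ form a double ∞-category with their functors and bimodules, and that it is $\mathbb E_n$-monoidal when $V$ is $\mathbb E_{n+1}$-monoidal. We turn both implications into classifications. A coherent composition law for $V$-bimodules exists only under Haugseng's hypothesis, and it is then unique. The $\mathbb E_n$-monoidal structures with the expected unit and objects correspond exactly to the $\mathbb E_{n+1}$-refinements of $V$. We prove the same classification for complete enriched ∞-categories. We also show that the double ∞-category is the free completion of $V$ under collages.

## 1. Introduction

"Category" means ∞-category, possibly large, and $\mathcal S$ is the category of small spaces. A functor is *cocontinuous* if it preserves small colimits. A monoidal category is *cocomplete* if it has small colimits and $\otimes$ is cocontinuous in each variable. Monoidal functors are strong unless called lax. A *double category* is a simplicial category satisfying the Segal condition, and a *double functor* is a simplicial map.

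### 1.1 Previous results

For cocomplete $V$, Haugseng [Hau, Theorem 1.1] constructs a double category $\mathbb A(V)=\mathfrak{ALG}_{\rm cat}(V)$ of $V$-categories, functors and bimodules. He shows that it is $\mathbb E_n$-monoidal if $V$ is $\mathbb E_{n+1}$-monoidal. He leaves open the functoriality and monoidal structure of the full double subcategory $\mathbb C(V)=\mathfrak{CAT}(V)$ of complete $V$-categories.

The closest later results that I know are these.

* Hinich [Hin] and Heine [Hei] developed enriched presheaves and profunctors in other models.
* Given a presentably $\mathcal O\otimes\mathbb E_1$-monoidal $V$, Reutter and Zetto [RZ] characterize the induced $\mathcal O$-monoidal structures on the categories of all, and of complete, $V$-categories.
* Blom [Blo] constructs Morita double categories under colimit hypotheses, with a universal property for unital lax functors into them.
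* Ruit [Rui] develops ∞-equipments and remarks that Haugseng's double category is one.
* For *ordinary* enriched categories, Garner and Shulman [GS], extending [CKW], prove a free cocompletion theorem. Kawase [Kaw] proves a characterization theorem. Both allow bases more general than monoidal categories.

### 1.2 New results

For *every* monoidal category $V$, Haugseng defines a simplicial category $\overline{\mathbb A}(V)$. An $n$-simplex consists of $V$-categories $C_0,\dots,C_n$, bimodules $M_{ij}$, and coherent bilinear maps $M_{ij}(x,y)\otimes M_{jk}(y,z)\to M_{ik}(x,z)$.

A *composition law for $V$-bimodules* is a double category $E$ with a simplicial map $G:E\to\overline{\mathbb A}(V)$ that is an equivalence in degrees $0$ and $1$. Thus a composite must receive a bilinear map from its factors, but no universal property is required of it.

**Theorem A.** *A monoidal category $V$ admits a composition law for $V$-bimodules if and only if it is cocomplete. In that case every composition law $G$ is an equivalence onto $\mathbb A(V)\subseteq\overline{\mathbb A}(V)$.*

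For a pointed double category $(E,e)$, let $\Omega E$ be the monoidal category of horizontal endomorphisms of $e$. Put $h(K)=\mathrm{Map}_{E_0}(e,K)$; we always assume these spaces are small. We point $\mathbb A(V)$ by the unit $V$-category $\mathbf 1$, and $\mathbb C(V)$ by its completion $\hat{\mathbf 1}$. In both cases $h(C)$ is the space $\mathrm{ob}\,C$ of objects.

A pointed double functor $F:E^1\times\dots\times E^k\to E$ induces maps
$$h(K_1)\times\dots\times h(K_k)\to h(F(K_1,\dots,K_k)).$$
Call $F$ *object-preserving* if they are equivalences, and *object-surjective* if they are $\pi_0$-surjective. Consider the following suboperads of the cartesian operads of monoidal categories and of pointed double categories.

* $\mathcal M$ has as colours the cocomplete monoidal categories. Its multimorphisms are the monoidal functors $\prod V_i\to W$ that are cocontinuous in each variable.
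* $\mathcal A$ has colours $\mathbb A(V)$ and object-preserving multimorphisms.
* $\mathcal C$ has colours $\mathbb C(V)$, with $V$ locally small, and object-surjective multimorphisms.

**Theorem B.**

1. *$\Omega$ restricts to an equivalence of operads $\mathcal A\to\mathcal M$.*
2. *$\Omega$ restricts to an equivalence from $\mathcal C$ to the full suboperad of $\mathcal M$ on the locally small colours. Completion extends to double functors $L:\mathbb A(V)\to\mathbb C(V)$, which form a transformation of operad maps.*

In particular $\mathbb C(V)$ is lax symmetric monoidal in $V$, which settles the point left open in [Hau].

**Corollary.** *Let $V$ be cocomplete and $1\le n\le\infty$. The following spaces are equivalent:*

1. *$\mathbb E_{n+1}$-monoidal refinements of $V$;*
2. *$\mathbb E_n$-monoidal structures $\boxtimes$ on $\mathbb A(V)$ with unit $\mathbf 1$ for which the maps $\mathrm{ob}\,C\times\mathrm{ob}\,D\to\mathrm{ob}(C\boxtimes D)$ are equivalences;*
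3. *(for locally small $V$) $\mathbb E_n$-monoidal structures on $\mathbb C(V)$, with unit identified with $\hat{\mathbf 1}$, for which these maps are $\pi_0$-surjective.*

*Moreover, $\mathbb A(V)$ has some $\mathbb E_n$-monoidal structure with unit $\mathbf 1$ if and only if $V$ has an $\mathbb E_{n+1}$-refinement.*

Equipments are recalled in §2, and collages and their preservation are defined in §6.

**Theorem C.** *Let $(E,e)$ be a locally cocomplete pointed equipment in which every $\Omega E$-category has a collage. Let $V_1,\dots,V_k$ be cocomplete. Then $\Omega$ is an equivalence from the space of pointed collage-preserving double functors $\prod\mathbb A(V_i)\to E$ to the space of monoidal functors $\prod V_i\to\Omega E$ that are cocontinuous in each variable.*

Theorem C is an ∞-categorical, several-variable form of the Garner–Shulman theorem for monoidal bases. I have not found Theorem A or the classification in Theorem B in the literature, even for ordinary categories. The proofs use Haugseng's construction of $\mathbb A(V)$, but not his construction of its monoidal structures.

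## 2. Preliminaries

### 2.1 Equipments

In a double category $E$, the morphisms of $E_1$ are called *cells*. We write $E(A,B)$ for the fibres of $E_1\to E_0\times E_0$, $U_A$ for horizontal units, and $\odot:E(A,B)\times E(B,C)\to E(A,C)$ for composition.

Call $E$ *locally cocomplete* if each $E(A,B)$ has small colimits and $\odot$ is cocontinuous in each variable. Call $E$ an *equipment* if $E_1\to E_0\times E_0$ is a cartesian fibration. We then write $M(a,b)$ for the restriction of $M$ along vertical arrows $a,b$.

For $a:A\to B$ put $a_!=U_B(a,1)$ and $a^*=U_B(1,a)$. The cell $U_a$ factors through the defining cartesian cells as
$$U_A\xrightarrow{\eta}a_!\xrightarrow{\varepsilon}U_B,\qquad U_A\xrightarrow{\eta'}a^*\xrightarrow{\varepsilon'}U_B .$$
The following facts and their proof are standard [Shu, Rui].

**Lemma 2.1.** *In an equipment:*

(a) *The cell $\varepsilon\odot M\odot\varepsilon':a_!\odot M\odot b^*\to M$ is cartesian. The cell $\eta'\odot M\odot\eta:M\to a^*\odot M\odot b_!$ is cocartesian.*

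(b) *Double functors to other equipments preserve cartesian cells.*

(c) *The horizontal composite of cartesian cells over $(a,1)$ and $(1,b)$ is cartesian. If $\alpha$ lies over $(1,b)$ and $\beta$ over $(b,1)$, with one cartesian and the other cocartesian, then $\alpha\odot\beta$ is invertible.*

(d) *The cells $\eta\odot\eta':U_A\to a_!\odot a^*\simeq U_B(a,a)$ and $\varepsilon'\odot\varepsilon:a^*\odot a_!\to U_B$ are the unit and counit of an adjunction.*

*Proof.* We have $\varepsilon\eta\simeq U_a$. We also have $\eta\odot\varepsilon\simeq\mathrm{id}$, since this holds after composing with the cartesian cell $\varepsilon$.

These two identities alone imply that $\varepsilon\odot M$ is cartesian. Indeed, composition with it takes cells over $(c,d)$ to cells over $(ac,d)$, and by interchange $\theta\mapsto(\eta U_c)\odot\theta$ is a homotopy inverse. The three dual arguments complete (a). Double functors preserve the identities, which gives (b). Parts (c) and (d) follow from (a), the identities and interchange. ∎

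We use two facts from [HA].

**(M)** Let $\Gamma:\mathcal X\to\mathcal D$ and $\Gamma':\mathcal X'\to\mathcal D$ be conservative cocontinuous functors between categories with small colimits, with left adjoints $\Lambda,\Lambda'$. Then the image of $\Lambda$ generates $\mathcal X$ under colimits. A functor $\Theta:\mathcal X\to\mathcal X'$ over $\mathcal D$ is an equivalence if $\Lambda'\to\Theta\Lambda$ is invertible [HA, 4.7.3.5, 4.7.3.14, 4.7.3.16].

**(P)** Every monoidal $V$ has a fully faithful monoidal embedding in a cocomplete monoidal $\hat V$. If $V$ has an initial object preserved by $\otimes$ in each variable, the embedding can be chosen to preserve it [HA, 4.8.1.10].

### 2.2 Haugseng's construction

Write $\int K\to\Delta^{\rm op}$ for the cocartesian unstraightening of a simplicial category $K$. A monoidal category $V$, with unit $I$, is a double category $BV$ with $BV_0\simeq *$. Put $V^\otimes=\int BV$. An *algebra* $\int K\to V^\otimes$ is a functor over $\Delta^{\rm op}$ preserving cocartesian lifts of inert maps.

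For $u:T\to K_0$ put $(u^*K)_n=K_n\times_{K_0^{n+1}}T^{n+1}$. If $u$ is the left fibration of $X:K_0\to\mathcal S$, write $K_X=u^*K$. For $K=\Delta^n$, the category $\int K_X$ is Haugseng's $\Delta^{\rm op}_{X_0,\dots,X_n}$.

By definition, $\overline{\mathbb A}(V)_n\to\mathcal S^{n+1}$ is the cartesian fibration whose fibres are the categories of algebras $\Delta^{\rm op}_{X_0,\dots,X_n}\to V^\otimes$. Simplicial operators act by restriction. A morphism is invertible if it is so on the spaces $X_i$ and on all *values* $M_{ij}(x,y)$. In degree $0$, the cartesian morphisms over $\mathcal S$ are the fully faithful functors, and $\mathrm{Map}(\mathbf 1,C)\simeq\mathrm{ob}\,C$ [GH].

For cocomplete $V$ we use the following from [Hau, §§5–6].

**(H1)** Restriction to the spine, $\overline{\mathbb A}_n\to\overline{\mathbb A}_1\times_{\overline{\mathbb A}_0}\dots\times_{\overline{\mathbb A}_0}\overline{\mathbb A}_1$, has a fully faithful left adjoint. The simplices in its image are called *composite*. They form a simplicial subobject, the double category $\mathbb A(V)$.

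**(H2)** A $2$-simplex with spine $(M,P)$, middle vertex $B$ and long edge $R$ is composite if and only if all the canonical maps
$$\operatorname*{colim}_{(y_0,\dots,y_m)\in\Delta^{\rm op}_{\mathrm{ob}B}}M(x,y_0)\otimes B(y_0,y_1)\otimes\dots\otimes P(y_m,z)\to R(x,z)$$
are invertible.

An $n$-simplex whose $2$-faces are composite is itself composite. Indeed, the counit of (H1) is invertible on the spine, and then on the edge $(i,j)$ by induction on $j-i$.

The next lemma is an analogue of a result of Fujii and Lack [FL].

**Lemma 2.2.** *Let $V$ be monoidal, $K$ a simplicial category and $X:K_0\to\mathcal S$. The space of maps $F:K\to\overline{\mathbb A}(V)$ with an identification $\mathrm{ob}\,F_0\simeq X$ is equivalent to the space of algebras $\varphi:\int K_X\to V^\otimes$. This is natural in $(K,X)$ and in lax monoidal functors of $V$. The simplex $F(\sigma)$ is the restriction of $\varphi$ along $\sigma$.*

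*Proof.* First let $K=[k]\times\Delta^n$, where the category $[k]$ is constant in the simplicial direction. Then $X$ is a functor $[k]\to\mathcal S^{n+1}$, and $\int K_X\to[k]$ is the cocartesian fibration of $j\mapsto\Delta^{\rm op}_{X(j)}$.

By [GHN, Proposition 7.3], sections of the cartesian fibration of $j\mapsto\mathrm{Fun}(\mathcal O_j,\mathcal D)$ are functors to $\mathcal D$ from the cocartesian unstraightening of $j\mapsto\mathcal O_j$. So lifts of $X$ to $\overline{\mathbb A}(V)_n$ are functors $\int K_X\to V^\otimes$ over $\Delta^{\rm op}$ that are algebras on each fibre. These are exactly the algebras. The identification is natural in $[k]$, and in $[n]$ because simplicial operators act by restriction.

The objects $[k]\times\Delta^n$ form a dense full subcategory $\Delta\times\Delta$ of simplicial categories. It therefore suffices that both sides take colimits of pairs $(K,X)$ to limits. For the first side this is clear. For the second, $K\mapsto K_X$ preserves colimits because left fibrations are exponentiable [AF], and $\int$ preserves colimits because it is a weighted colimit [GHN]. Finally, every object of a colimit of categories comes from one of the terms, so preservation of inert lifts can be tested on the terms. ∎

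The identity of $V^\otimes$ thus gives a map $\iota:BV\to\overline{\mathbb A}(V)$ with vertex $\mathbf 1$.

## 3. Bimodules

**Lemma 3.1.** *Let $V$ be monoidal.*

(a) *$\overline{\mathbb A}(V)_1\to\overline{\mathbb A}(V)_0^2$ is a cartesian fibration. A cell $M'\to M$ over $(a,b)$ is cartesian if and only if all the maps $M'(x,y)\to M(ax,by)$ are invertible.*

(b) *$\iota$ identifies $V$ with the category of $\mathbf 1$-$\mathbf 1$-bimodules.*

(c) *Let $V$ be cocomplete. Then $\mathbb A(V)$ is a locally cocomplete equipment, and $\iota$ induces a monoidal equivalence $V\simeq\Omega\mathbb A(V)$. Colimits in $\mathbb A(V)(C,D)$ are computed on values, and the bimodules $x^*\odot v\odot y_!$ generate it under colimits.*

*Proof.* Fix spaces $X,Y$ and put $O=\Delta^{\rm op}_{X,Y}$. Its objects are lists $(x_0,\dots,x_k,y_0,\dots,y_l)$. Call a list *mixed* if both kinds of entry occur, and call $(x_k,y_0)$ its mixed coordinate. The remaining, *pure*, lists form $O^p=\Delta^{\rm op}_X\sqcup\Delta^{\rm op}_Y$.

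Embed $V$ in its category $\tilde V$ of presheaves of large spaces, with Day convolution. For a mixed list $o$, the category $O^p_{o/}$ has two components, with initial objects $(x_0,\dots,x_k)$ and $(y_0,\dots,y_l)$. Hence a pair $(C,D)$ of $\tilde V$-categories has a right Kan extension $T(C,D)$ to $O$ relative to $\Delta^{\rm op}$. It inserts the terminal object in the mixed coordinate, and it is an algebra. So $T$ is a fully faithful right adjoint to the restriction $\rho$ from $O$-algebras to $O^p$-algebras in $\tilde V$ [HTT, 4.3.2.15, 4.3.2.17].

(a) Pullbacks of algebras in $\tilde V$ are computed on values. Given $(C',D')\to\rho M$, the projection
$$M\times_{T\rho M}T(C',D')\to M$$
is therefore a $\rho$-cartesian lift, and it is invertible on mixed values. In particular it is $V$-valued when $M,C',D'$ are. Such lifts are stable under restriction along maps of spaces. Computing mapping spaces fibrewise over $\mathcal S^2$ shows that they are cartesian over $\overline{\mathbb A}(V)_0^2$.

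Any morphism of $\overline{\mathbb A}(V)_0^2$ is a morphism in a fibre followed by an $\mathcal S^2$-cartesian one. Over the latter, the $\mathcal S^2$-cartesian lift is cartesian. So cartesian lifts exist and are invertible on values. The converse follows because values detect equivalences.

Now fix $V$-categories $C,D$ and write $T=T(C,D)$. Let $Q\to O$ be the category of pairs $(o,\ m\to T(o))$, where $m\in V^\otimes$, and the arrow lies over an identity of $\Delta^{\rm op}$ and is invertible in each unmixed coordinate. The fibre $Q_o$ is contractible for pure $o$, and is $V$ for mixed $o$. Mapping spaces in $\tilde V^\otimes$ over a given map are products over the coordinates of the target. So for $\alpha:o\to o'$,
$$\mathrm{Map}^\alpha_Q(v,v')\simeq\begin{cases}*&o'\text{ pure},\\ \mathrm{Map}_V(c_\alpha\otimes v\otimes d_\alpha,\ v')&o'\text{ mixed}.\end{cases}\tag{1}$$
Here $c_\alpha$ and $d_\alpha$ are tensor products of hom-objects of $C$ and $D$, with no factors if $\alpha$ is inert. By the adjunction $\rho\dashv T$, the $C$-$D$-bimodules are the sections of $Q$ that send inert maps between mixed lists to equivalences of $V$.

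(b) Take $C=D=\mathbf 1$. By (1), the objects over pure lists are relatively terminal. There are no maps from pure lists to mixed lists. So sections of $Q$ are the same as sections over the mixed lists, which form $\Delta^{\rm op}\times\Delta^{\rm op}$. Over these, (1) shows that $\iota$ identifies $Q$ with $\Delta^{\rm op}\times\Delta^{\rm op}\times V$. The map from the initial mixed list $(x,y)$ to any other has an inert retraction. A functor to $V$ therefore inverts the inert maps if and only if it is constant.

(c) By (1), colimits in the fibres of $Q$ are relative colimits. Hence sections have colimits, computed objectwise [HA, 3.2.2.9], and the bimodules are closed under them. (This is the many-object form of the argument in [HA, §4.2.3].) By (H2), $\odot$ is cocontinuous in each variable.

For a $2$-simplex in the image of $\iota$, the augmented diagram in (H2) is constant, so the simplex is composite. Thus $\iota$ lands in $\mathbb A(V)$, and (b) gives $V\simeq\Omega\mathbb A(V)$. For the last claim, apply (M) to evaluation at one point of each component of $X\times Y$, using Lemma 2.1(a). ∎

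Let $W$ be cocomplete, $E$ an equipment, and $F:E\to\overline{\mathbb A}(W)$ a simplicial map preserving cartesian cells. The counit in (H1) gives maps
$$\lambda_{M,P}:FM\odot FP\to F(M\odot P),$$
natural in $(M,P)\in E_2$.

**Lemma 3.2.**

(a) *$F$ lands in $\mathbb A(W)$ if and only if every $\lambda_{M,P}$ is invertible.*

(b) *$\lambda_{M(a,1),P(1,b)}$ is the restriction of $\lambda_{M,P}$ along $(Fa,Fb)$. Every $\lambda_{M,b^*}$ is invertible.*

(c) *If $F$ preserves the cocartesian cell $M\to M\odot b_!$, then $\lambda_{M\odot b_!,P}$ is equivalent to $\lambda_{M,P(b,1)}$.*

*Proof.* Part (a) is the criterion by $2$-faces. The first claim of (b) is naturality together with Lemma 2.1(c). The second follows because degenerate $2$-simplices are composite, so that $\lambda_{M,U}$ is invertible. For (c), apply naturality and Lemma 2.1(c) to the morphism $(M,P(b,1))\to(M\odot b_!,P)$ of $E_2$. ∎

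We next express colimits as composites. Let $V$ be cocomplete, and let $J$ be a small set or the poset $1\leftarrow0\to2$. Change of enrichment along the unit $\mathcal S\to V$ turns $J\to *$ into a $V$-functor $q:B\to\mathbf 1$. Here $B(i,j)$ is $I$ if $i\le j$, and is initial otherwise.

For $j\in J$, the cell $j^*\to U_B\to U_{\mathbf 1}$ factors through a map $\gamma_j:j^*\to q_!$ in $\mathbb A(V)(B,\mathbf 1)$. Its value at $i$ is $q:B(i,j)\to I$, which is invertible if $i\le j$.

**Lemma 3.3.** *The $\gamma_j$ extend to a diagram $\Upsilon:J\to\mathbb A(V)(B,\mathbf 1)$, $j\mapsto j^*$, with a cocone $\gamma:\Upsilon\to q_!$. Moreover:*

(a) *Each value of $\gamma$ is a colimit cocone, and remains one after applying any functor that preserves the initial object.*

(b) *For every $C$, the functor $\Theta:\mathbb A(V)(C,B)\to\mathrm{Fun}(J,\mathbb A(V)(C,\mathbf 1))$, $M\mapsto M\odot\Upsilon$, is an equivalence.*

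*Proof.* Maps $i^*\to R$ are maps $I\to R(i)$. So for $i\le j$ the space of maps $i^*\to j^*$ over $q_!$ is contractible. Since $J$ is a free category, this defines $\Upsilon$ and $\gamma$.

At the value $i$, the diagram is initial outside $J_{\ge i}$, and the cocone is invertible on $J_{\ge i}$. Any such diagram is left Kan extended from $\{i\}$, which proves (a).

For (b), both categories map to $\prod_J\mathbb A(V)(C,\mathbf 1)$ by evaluation, as in (M), and $\Theta$ is cocontinuous. In the source, the free object on $R$ at $i$ is $R\odot i_!$. Its image $R\odot(i_!\odot\Upsilon)$ is the left Kan extension of $R$ from $\{i\}$, by the previous paragraph. So (M) applies. ∎

Small coproducts and pushouts suffice both for the existence and for the preservation of small colimits [HTT, 4.4.2.6, 4.4.2.7]. These shapes $J$ are therefore enough.

## 4. Proof of Theorem A

Existence for cocomplete $V$ is (H1). Conversely, let $G:E\to\overline{\mathbb A}(V)$ be a composition law, and identify the two sides in degrees $0$ and $1$. By Lemma 3.1(a), $E$ is an equipment. Write $\star$ for its composition. By Lemma 3.1(b), $V'=E(\mathbf 1,\mathbf 1)$ is the category $V$ with a second monoidal structure $\star$.

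**Step 1: an initial object.** Let $\varnothing$ be the empty $V$-category. The categories $E(\varnothing,C)$ and $E(C,\varnothing)$ are contractible. Let $z\in V$ be the composite of the unique bimodules from $\mathbf 1$ to $\varnothing$ and back. By Lemma 2.1(a), $z$ is the image of the initial object of $E(\varnothing,\varnothing)$ under a left adjoint, so it is initial. Associativity gives $v\star z\simeq z\simeq z\star v$.

**Step 2: $\star$ agrees with $\otimes$ on $V$.** Embed $V$ in $\hat V$ by (P), and form the maps $\lambda_{M,P}:M\odot P\to M\star P$ in $\mathbb A(\hat V)$.

Let $y$ be an object of a $V$-category $C$. The bimodule $v\odot y_!$ has values $v\otimes C(y,y')$, which lie in $V$. So both $v\to v\odot y_!$ and $v\to v\star y_!$ are cocartesian in $E_1$. By naturality $\lambda_{v,y_!}$ is a map between these lifts, so it is invertible. By Lemma 3.2(b), $\lambda_{v,w}:v\otimes w\to v\star w$ is invertible whenever $w$ is a hom-object of a $V$-category.

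Every $w$ is such a hom-object. By Step 1 and (P), we can form the free $V'$-category on the graph with a single edge $0\to1$ labelled $w$. Its hom-objects are $I$, $w$ and $z$. Lemma 2.2, applied to $BV'\to E\to\overline{\mathbb A}(V)$, gives a lax monoidal functor $V'\to V$ whose underlying functor is the identity. Changing enrichment along it gives the required $V$-category.

Thus $v\otimes w\simeq v\star w$ naturally. In particular $\otimes$ preserves $z$ in each variable. From now on choose $V\subseteq\hat V$ to preserve $z$.

**Step 3: $V$ is cocomplete.** Apply Lemma 3.3 to $\hat V$. The category $B$, the diagram $\Upsilon$ and the bimodule $q_!$ are $V$-valued. By Lemma 3.2(b), $M\star\Upsilon\simeq M\odot\Upsilon$ naturally in $M$. Hence $\Theta$ restricts to an equivalence
$$E(C,B)\to\mathrm{Fun}(J,E(C,\mathbf 1)),\qquad M\mapsto M\star\Upsilon .\tag{2}$$

The composite $q^*\star j^*\to q^*\star q_!\to U_{\mathbf 1}$ of $q^*\star\gamma_j$ and the counit is invertible. To see this, precompose with the horizontal composite of the cartesian cell $U_{\mathbf 1}\simeq q^*(1,j)\to q^*$ and the cocartesian cell $U_{\mathbf 1}\to j^*$. That composite is invertible by Lemma 2.1(c), and the result is the identity because $qj=\mathrm{id}$.

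So $q^*\star\Upsilon$ is constant at $U_{\mathbf 1}$. For $R\in E(C,\mathbf 1)$, Lemma 2.1(d) and (2) now give
$$\mathrm{Map}(M\star q_!,R)\simeq\mathrm{Map}(M,R\star q^*)\simeq\mathrm{Map}(M\star\Upsilon,\ \mathrm{const}\,R).$$
The composite is precomposition with $M\star\gamma$. Thus $M\star\gamma$ is a colimit cocone for every $M$.

By (2), $E(C,\mathbf 1)$ has all $J$-colimits. Each functor $M'\star-:E(C,\mathbf 1)\to E(C',\mathbf 1)$ preserves them, since it sends $M\star\gamma$ to $(M'\star M)\star\gamma$. Hence these categories have small colimits and these functors are cocontinuous. Reversing the horizontal direction gives the same for the functors $-\star P:E(\mathbf 1,C)\to E(\mathbf 1,C')$. Taking $C=C'=\mathbf 1$ and using Step 2, we conclude that $V$ is a cocomplete monoidal category.

**Step 4: uniqueness.** Now form $\lambda$ in $\mathbb A(V)$. By Lemma 3.2(b), it suffices to prove that $\lambda_{M,P}$ is invertible for $M\in E(\mathbf 1,C)$ and $P\in E(C,\mathbf 1)$. Both its source and its target are cocontinuous in $M$. By Lemma 3.1(c) we may take $M=v\odot y_!\simeq v\star y_!$.

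Since $G$ is an equivalence in degrees $0$ and $1$, it preserves cocartesian cells. So $\lambda_{M,P}\simeq\lambda_{v,P(y,1)}$ by Lemma 3.2(c), and this is invertible by Step 2. Hence $G$ lands in $\mathbb A(V)$, and the Segal condition makes $G:E\to\mathbb A(V)$ an equivalence. ∎

## 5. The nerve, and Theorem B(1)

The following nerve is a pointed, ∞-categorical version of a construction of Myers [Mye].

**Proposition 5.1.** *Let $(E,e)$ be a pointed equipment and $V=\Omega E$. There is a simplicial map $N:E\to\overline{\mathbb A}(V)$ with*
$$\mathrm{ob}\,NK=h(K),\qquad (NM)(x,y)=M(x,y),$$
*and with the following property. For every monoidal $W$, the assignment $f\mapsto f_*N$ is an equivalence from the space of lax monoidal functors $V\to W$ to the space of maps $F:E\to\overline{\mathbb A}(W)$ that preserve cartesian cells and are equipped with an identification $\mathrm{ob}\,F_0\simeq h$.*

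*Proof.* The functor $(E_h)_n\to((E_0)_{e/})^{n+1}$ is a cartesian fibration. By the Segal condition, a morphism is cartesian exactly when it is so on each edge of the spine. The fibre over the initial object is $BV_n$. The inclusion of this fibre is therefore fully faithful, and has a right adjoint whose counits are cartesian lifts.

The inclusions form a map of cocartesian fibrations $i:V^\otimes\to\int E_h$. By the dual of [HA, 7.3.2.6], the fibrewise adjoints assemble to a right adjoint $r$ relative to $\Delta^{\rm op}$. Inert operators preserve cartesian lifts, so $r$ is an algebra. Let $N$ correspond to $r$ under Lemma 2.2.

Let $F$ correspond to an algebra $\varphi:\int E_h\to W^\otimes$. By Lemma 3.1(a), $F$ preserves cartesian cells if and only if $\varphi$ inverts the cartesian cells of $E_h$. In that case the counit $\varphi ir\to\varphi$ is invertible. Conversely, $r$ inverts cartesian cells and $ri\simeq\mathrm{id}$. So $f\mapsto fr$ and $\varphi\mapsto\varphi i$ are inverse equivalences. ∎

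If $h(e)\simeq *$, then $\varphi i$ is the algebra corresponding to the restriction $F|_{BV}$.

**Lemma 5.2.** *Suppose that $h(e)\simeq *$, that $W$ is cocomplete and that $f:V\to W$ is monoidal. Put $F=f_*N$.*

(a) *$F$ lands in $\mathbb A(W)$ if $\lambda_{M,P}$ is invertible for all $K$, all $M\in E(e,K)$ and all $P\in E(K,e)$.*

(b) *$F$ preserves the cocartesian cells $v\to x^*\odot v\odot y_!$ for $v\in V$.*

(c) *Every $\lambda_{v\odot y_!,P}$ is invertible.*

*Proof.* We have $F|_{BV}\simeq\iota\circ Bf$. So $Fe\simeq\mathbf 1$, and $\lambda_{v,w}$ is invertible for $v,w\in V$.

Every object of $FK$ is $Fx$ for some $x:e\to K$. By Lemma 3.2(b), invertibility of $\lambda_{M,P}$ can thus be tested after restricting both outer vertices to $e$. This proves (a). It also shows that $\lambda_{M,P}$ is invertible whenever the middle vertex is $e$.

Since $F$ preserves units and cartesian cells, it preserves the cells $\eta$ and $\eta'$. The cell in (b) is $\eta'\odot v\odot\eta$, and both compositions have middle vertex $e$. By naturality of $\lambda$, its image is $\eta'\odot Fv\odot\eta$, which is cocartesian. Finally (c) follows from (b) and Lemma 3.2(c). ∎

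**Proof of Theorem B(1).** Since $\Omega\mathbb A(V)\simeq V$, it suffices to compare spaces of multimorphisms. Put $E=\prod_{i=1}^k\mathbb A(V_i)$, so that $\Omega E=\prod V_i$ and $h(e)\simeq *$.

*$\Omega$ is an inclusion of components.* By the Yoneda lemma, a map $h\to\mathrm{ob}\,F_0$ is the same as a functor $\mathbf 1\to Fe$. By Lemma 2.1(b), the pointed object-preserving double functors $F:E\to\mathbb A(W)$ thus form a union of components of the space in Proposition 5.1. For these, $F|_{B\Omega E}\simeq\iota\circ B\Omega F$ naturally in $F$, so $\varphi i\simeq\Omega F$. This proves the claim, and shows that $F\simeq f_*N$ with $f=\Omega F$. Explicitly,
$$F(M_1,\dots,M_k)(x,y)\simeq f\big(M_1(x_1,y_1),\dots,M_k(x_k,y_k)\big).\tag{3}$$
It remains to show that, for monoidal $f$, the map $F=f_*N$ lands in $\mathbb A(W)$ exactly when $f$ is cocontinuous in each variable.

*Sufficiency.* By (3) and Lemma 3.1(c), the source and target of $\lambda_{M,P}$ are cocontinuous in each $M_i$. By Lemma 5.2(a) we may assume that each $M_i$ has source $\mathbf 1$. Working one variable at a time, we may then assume $M_i=v_i\odot(y_i)_!$. Now Lemma 5.2(c) applies.

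*Necessity.* Let $f_i$ be $f$ with units inserted in all variables but the $i$-th. Then $f(v_1,\dots,v_k)\simeq f_1(v_1)\otimes\dots\otimes f_k(v_k)$. Restricting $F$ to one factor, we may assume $k=1$.

We have $F\varnothing\simeq\varnothing$, and the initial object is the composite through $\varnothing$. So $f$ preserves the initial object. By (3) and Lemma 3.3(a), both $\gamma$ and $F\gamma$ are colimit cocones. By Lemma 3.3(b), every $J$-shaped colimit cocone in $V_1$ has the form $M\odot\gamma$. Its image under $f$ is $FM\odot F\gamma$, again a colimit cocone. So $f$ is cocontinuous. ∎

**Remarks.** Formula (3) is Haugseng's external product followed by change of enrichment. So the inverse of $\Omega$ has the same effect on multimorphisms as his construction.

The condition on objects cannot be dropped from Theorem B(1). For $V=*$ we have $\mathbb A(V)_n=\mathcal S^{n+1}$, and every endofunctor of $\mathcal S$ preserving the point defines a pointed double functor.

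## 6. Collages, and Theorem C

Let $(E,e)$ be a locally cocomplete pointed equipment and $W=\Omega E$. A map $\xi:X\to h(K)$ *generates* $K$ if, for every $K'$, the restriction functors along the arrows $\xi(x)$ are jointly conservative on $E(K,K')$ and on $E(K',K)$.

**Proposition 6.1 (recognition).** *Suppose that $h(e)\simeq *$ and that $h(K)$ generates $K$ for every $K$. Then $N$ is a double functor $E\to\mathbb A(W)$, and $E\to N_0^*\mathbb A(W)$ is an equivalence. In particular, $N$ is an equivalence if $N_0$ is.*

*Proof.* Choose one point $(x,y)$ in each component of $h(K)\times h(K')$. Restriction to these points gives conservative cocontinuous functors from $E(K,K')$ and from $\mathbb A(W)(NK,NK')$ to a power of $W$. The nerve commutes with them, so it is cocontinuous on $E(K,K')$.

Their left adjoints are coproducts of the functors $v\mapsto x^*\odot v\odot y_!$. By Lemma 5.2(b) and (M), $E(K,K')\to\mathbb A(W)(NK,NK')$ is an equivalence.

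By (M), the objects $v\odot y_!$ generate $E(e,K)$. Both sides of $\lambda_{M,P}$ are cocontinuous in $M$, so Lemma 5.2(a) and (c) show that $N$ lands in $\mathbb A(W)$. In degree $1$, the map $E\to N_0^*\mathbb A(W)$ is a fibrewise equivalence of cartesian fibrations over $E_0^2$ that preserves cartesian cells. It is therefore an equivalence, and the Segal condition finishes the proof. ∎

The next definition is modelled on the tight collages of [GS].

**Definition.** A *collage* of a $W$-category $C$ is an object $K$ of $E$ with a fully faithful functor $\kappa:C\to NK$ such that

1. $\mathrm{Map}(K,K')\to\mathrm{Map}(C,NK')$ is an equivalence for every $K'$;
2. $\mathrm{ob}\,C\to h(K)$ generates $K$.

Let $\mathcal F$ be the category of triples $t=(K,X,\xi:X\to h(K))$ with $X$ small. Let $E^\flat=u^*E$ for the projection $u:\mathcal F\to E_0$, pointed by $(e,*,\mathrm{id}_e)$. It is a locally cocomplete equipment with $\Omega E^\flat=W$ and $h(t)=X$. Write $N^\flat$ for its nerve.

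The projection $(E^\flat)_h\to E_h$ preserves cartesian cells and is the identity on $BW$. By Proposition 5.1, the algebra defining $N^\flat$ is this projection followed by $r$. Hence $N^\flat\bar K\simeq NK$ naturally, where $\bar K=(K,h(K),\mathrm{id})$. The canonical map $t\to\bar K$ then gives a natural fully faithful functor
$$\kappa_t:N^\flat t\to NK,$$
which is $\xi$ on objects.

Let $F:E'\to E$ be a pointed double functor, where $E'=\prod\mathbb A(V_i)$. A pointed lift of $F$ to $E^\flat$ is a factorization $h\to X\to hF_0$ of the canonical map in which $X$ is contractible at the base point. The lift is object-preserving when $h\to X$ is an equivalence. So $F$ has a contractible space of pointed object-preserving lifts, given by
$$F^\flat(C_1,\dots,C_k)=\Big(F(C_1,\dots,C_k),\ \prod\mathrm{ob}\,C_i\Big).$$

We say that $F$ *preserves collages* if every $\kappa_{F^\flat C}$ is a collage. By Proposition 5.1, $N^\flat F^\flat\simeq(\Omega F)_*N$. For $k=1$, the condition thus says that $FC$ is the collage of $(\Omega F)_*C$.

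**Proof of Theorem C.** Let $E^{\rm col}\subseteq E^\flat$ be the full double subcategory on those $t$ for which $\kappa_t$ is a collage. It contains the base point and satisfies the hypotheses of Proposition 6.1. We claim that
$$N^\flat:E^{\rm col}\to\mathbb A(W)\tag{4}$$
is an equivalence. It suffices to check this in degree $0$.

Let $t=(K,X,\xi)$ and $t'=(K',X',\xi')$ lie in $E^{\rm col}$. Then
$$\begin{aligned}\mathrm{Map}(t,t')&\simeq\mathrm{Map}(K,K')\times_{\mathrm{Map}(X,hK')}\mathrm{Map}(X,X')\\&\simeq\mathrm{Map}(N^\flat t,NK')\times_{\mathrm{Map}(X,hK')}\mathrm{Map}(X,X')\\&\simeq\mathrm{Map}(N^\flat t,N^\flat t').\end{aligned}$$
The second equivalence holds because $\kappa_t$ is a collage. The third holds because $\kappa_{t'}$ is cartesian over $\mathcal S$. So $N^\flat_0$ is fully faithful.

Given $C$, choose a collage $\kappa:C\to NK$ and put $t=(K,\mathrm{ob}\,C,\mathrm{ob}\,\kappa)$. Both $\kappa$ and $\kappa_t$ are cartesian lifts of $\mathrm{ob}\,\kappa$. Hence $t$ lies in $E^{\rm col}$ and $N^\flat t\simeq C$. This proves the claim.

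The assignment $F\mapsto F^\flat$ identifies pointed collage-preserving double functors $E'\to E$ with pointed object-preserving double functors $E'\to E^{\rm col}\simeq\mathbb A(W)$. This identification commutes with $\Omega$, so Theorem B(1) completes the proof. ∎

## 7. Complete enriched categories

In this section all bases are cocomplete and locally small. Call a $W$-functor a *cover* if it is fully faithful and $\pi_0$-surjective on spaces of objects.

By [GH, §5.6], complete $W$-categories are reflective, and the reflection inverts exactly the fully faithful and essentially surjective functors. In particular, covers are inverted, and a functor to a complete $W$-category is a completion if and only if it is a cover.

**Lemma 7.1.** *If $a:C\to D$ is a cover, then the unit and counit of Lemma 2.1(d) are invertible. Hence restriction along $a$, on either side, is an equivalence of bimodule categories.*

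*Proof.* The unit $U_C\to U_D(a,a)$ is invertible by full faithfulness. By a triangle identity, the counit becomes invertible after applying $a_!\odot-$. This functor is restriction along $a$, which is conservative by surjectivity. ∎

**Proof of Theorem B(2).** The double category $\mathbb C(W)$ is a locally cocomplete equipment. Let $c:\mathbf 1\to\hat{\mathbf 1}$ be the completion. By Proposition 5.1, the inclusion $\mathbb C(W)\to\mathbb A(W)$ is $g_*N$ for the lax monoidal functor
$$g:\Omega\mathbb C(W)\to W,\qquad M\mapsto M(c,c)=c_!\odot M\odot c^*.$$
Its structure maps are induced by the unit $U_{\mathbf 1}\to c_!\odot c^*$ and the counit $c^*\odot c_!\to U_{\hat{\mathbf 1}}$. By Lemma 7.1, $g$ is a monoidal equivalence. We use it to identify $\Omega\mathbb C(W)$ with $W$, and the nerve with the inclusion.

By Lemma 7.1 again, the collages in $\mathbb C(W)$ are exactly the completions. Thus Theorem C applies to $\mathbb C(W)$. Since each $\kappa_t$ is fully faithful, a pointed double functor $F:\prod\mathbb A(V_i)\to\mathbb C(W)$ preserves collages if and only if it is object-surjective.

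Using (4), define $L$ as the composite $\mathbb A(W)\simeq\mathbb C(W)^{\rm col}\to\mathbb C(W)$. It is pointed and object-surjective, $\Omega L\simeq\mathrm{id}$, and $L_0$ is completion. Each $L_n$ has a fully faithful right adjoint, which lifts each vertex $D$ to $\bar D$. The unit is a completion at each vertex and a cartesian cell on each edge.

Every object-surjective $F$ inverts tuples of these units. On vertices, $F$ is the completion of $(\Omega F)_*N$, and $(\Omega F)_*N$ sends tuples of covers to covers by formula (3). On edges, $F$ preserves cartesian cells, and a cartesian cell over equivalences is invertible.

Since $\prod L$ is a levelwise localization, $F$ factors through $\prod\mathbb C(V_i)$, uniquely up to contractible choice. Moreover, a pointed double functor out of $\prod\mathbb C(V_i)$ is object-surjective if and only if its composite with $\prod L$ is. Theorem C therefore shows that
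$$\Omega:\mathcal C\big(\mathbb C(V_1),\dots,\mathbb C(V_k);\mathbb C(W)\big)\to\mathcal M(V_1,\dots,V_k;W)$$
is an equivalence.

Finally, consider the operad whose colours are the arrows $L$ and whose multimorphisms are the commutative squares with top in $\mathcal A$ and bottom in $\mathcal C$. By the unique factorization just proved, it projects equivalently onto the locally small part of $\mathcal A$. So the functors $L$ form a transformation of operad maps, compatible with $\Omega$ through the equivalences $\Omega L$. ∎

**Proof of the Corollary.** An $\mathbb E_n$-monoidal double category is the same as an $\mathbb E_n$-algebra in pointed double categories, pointed by its unit. Up to homotopy and permutation, every operation of $\mathbb E_n$ is a composite of the product and the unit. So the spaces (2) and (3) are the spaces of $\mathbb E_n$-algebra structures on $\mathbb A(V)$ in $\mathcal A$ and on $\mathbb C(V)$ in $\mathcal C$.

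By Dunn additivity [HA, 5.1.2.2], the space (1) is that of $\mathbb E_n$-algebra structures on $V$ in monoidal categories. By the Eckmann–Hilton argument, the underlying functors of the operations are iterated tensor products. So all these structures lie in $\mathcal M$, and Theorem B identifies the three spaces.

For the last assertion, $\Omega$ preserves products. It therefore takes any $\mathbb E_n$-structure on $\mathbb A(V)$ with unit $\mathbf 1$ to a point of (1). The converse follows from the equivalence of (1) and (2). ∎
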